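\documentclass[a4paper]{amsart}

\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\domdim}{dom.dim}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\gr}{gr}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
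\newcommand{\M}{\mathcal{M}}
\newcommand{\os}{\mathbf{os}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{{\underline{\ell}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fr}{\mathfrak{r}}

\title{A characterisation of the higher Nakayama algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
  Jasso and K\"ulshammer attached a $d$-Nakayama algebra to every Kupisch
  series and proved that it has a $d\ZZ$-cluster-tilting module. We prove a
  converse. A connected non-selfinjective bound quiver algebra is a
  $d$-Nakayama algebra if and only if it has a $d\ZZ$-cluster-tilting
  subcategory and both $d$-Auslander--Reiten translations take every simple
  module to a simple module or to zero. This subcategory is then unique. For
  selfinjective algebras the same statement is false in general, and we give an
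  additional condition which completes the characterisation.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

There are two ways to describe the Nakayama algebras. One is to list them: over
an algebraically closed field, the connected ones are given up to Morita
equivalence by a linear or a circular quiver together with a Kupisch series. The
other is to recognise them by their modules. For instance, an Artin algebra is a
Nakayama algebra precisely when the Auslander--Reiten orbits of its simple
modules contain only simple modules, see Theorem IV.2.10 in \cite{ARS97}.

Jasso and K\"ulshammer \cite{JK19} extended the first description to Iyama's
higher Auslander--Reiten theory. For each Kupisch series $\ul$ and each $d$ they
wrote down a quiver with relations, the $d$-Nakayama algebra $A_\ul^{(d)}$.
Their main result, Theorems 2.18 and 4.12 in \cite{JK19}, provides this algebra
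with a $d\ZZ$-cluster-tilting module whose simple direct summands have only
simple modules in their $\tau_d$-orbits. In Remark 2.19 they point out the
resemblance to the classical characterisation, but they prove no converse.

The higher Nakayama algebras have since been studied from several sides, see the
survey \cite{JK24}. Xing described their singularity categories \cite{Xin23}
and, in the non-selfinjective case, their $nd\ZZ$-cluster-tilting subcategories
for $n>1$ \cite{Xin26}, extending work of Herschend, Kvamme and Vaso
\cite{HKV22}. These results start from the explicit presentation. The only
intrinsic characterisation known to us is due to Iyama and concerns the single
family of Kupisch series $(1,2,\dots,n)$. By Theorem 1.19 in \cite{Iya11}, the
corresponding algebras are the connected algebras which have a
$d$-cluster-tilting module and satisfy $\gldim A\leq d\leq\domdim A$.

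In this article we turn the theorem of Jasso and K\"ulshammer into an
equivalence, for all Kupisch series, all $d\geq2$ and all fields. Consider the
following condition, which involves all simple modules and not only those in a
cluster-tilting subcategory:
\begin{equation}
  \tag{$S_d$}\label{eq:S}
  \text{for every simple module $S$, each of $\tau_dS$ and $\tau_d^-S$ is simple or zero.}
\end{equation}
We prove that \emph{a connected non-selfinjective bound quiver algebra is a
  $d$-Nakayama algebra if and only if it satisfies \eqref{eq:S} and has a
  $d\ZZ$-cluster-tilting subcategory}, and that this subcategory is unique
(Theorem \ref{thm:main}). Nothing is assumed about the quiver, the relations or
the global dimension, and the subcategory is not assumed to have finitely many
indecomposable objects. As an application we obtain a version of Iyama's theorem
for stable higher Auslander algebras (Corollary \ref{cor:stable}).

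Two natural strengthenings of this statement are false. One cannot replace
`$d\ZZ$-cluster-tilting' by `$d$-cluster-tilting' (Example \ref{ex:dZ}), and one
cannot admit arbitrary selfinjective algebras (Example \ref{ex:selfinjective}).
The selfinjective $d$-Nakayama algebras are singled out by one more condition,
namely that the idempotent reduction lemma of \cite{JK19} applies to them. This
is the second part of Theorem \ref{thm:main}.

The proof has three stages. First, \eqref{eq:S} forces $\tau_d$ to be induced by
an isomorphism between two idempotent quotients of the algebra. Second, this
isomorphism produces idempotent reductions, and each reduction yields factor
algebras which are higher Auslander algebras of type $\mathbb{A}$. We call these
factor algebras layers, and we use Iyama's theorem to identify them. Third, the
layers are arranged in a chain or in a cycle, their sizes determine a Kupisch
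series, and there is only one way to assemble them.

Section \ref{sec:prelim} contains the results which we quote. In Section
\ref{sec:main} we state the characterisation and prove its necessity and
uniqueness assertions. The three stages occupy Sections \ref{sec:partial},
\ref{sec:layers} and \ref{sec:reconstruction}. The application and the two
counterexamples are in Section \ref{sec:complements}.

\section*{Conventions}

The letter $d$ always stands for an integer $d\geq2$. We work over a field $\kk$
and put $D=\Hom_\kk(-,\kk)$. An `algebra' is a finite dimensional $\kk$-algebra
whose quotient by its radical is a product of copies of $\kk$, that is, a bound
quiver algebra. If $\kk$ is algebraically closed, this is no restriction up to
Morita equivalence. Modules are finite dimensional right modules unless we say
otherwise, and a module over a factor algebra of $A$ is regarded as an
$A$-module.

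We write $V$ for the set of vertices of $A$, and $e_v$, $S_v$, $P_v$, $I_v$ for
the idempotent and the simple, projective and injective modules at $v\in V$. A
module $X$ is \emph{supported on} $Y\subseteq V$ if $Xe_v=0$ for all $v\notin
Y$. We put $A_Y:=A/\langle e_v\mid v\notin Y\rangle$. The largest submodule of
$X$ supported on $Y$ is denoted by $X^Y$, and the largest such quotient by
$X_Y$. Every idempotent ideal of $A$ is generated by the idempotents $e_v$ which
it contains. Finally, $\eps_1,\eps_2,\dots$ are the standard basis vectors of a
lattice $\ZZ^c$, and $\zero=(0,\dots,0)$, $\one=(1,\dots,1)$.

\section{Preliminaries}
\label{sec:prelim}

We collect here the known results on which the proof rests. We also derive from
Iyama's theorem a criterion, Lemma \ref{lemma:recognition}, which is later used
to identify the layers.

\subsection{Higher Auslander--Reiten theory}

A functorially finite subcategory $\M\subseteq\mmod A$ is
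\emph{$d$-cluster-tilting} if
\[
  \M=\{X\mid\Ext_A^i(X,\M)=0\text{ for }0<i<d\}=\{X\mid\Ext_A^i(\M,X)=0\text{ for }0<i<d\}.
\]
It is \emph{$d\ZZ$-cluster-tilting} if moreover $\Ext_A^i(\M,\M)=0$ for $i\notin
d\ZZ$. Let $\nu$ and $\nu^-=\Hom_A(DA,-)$ be the Nakayama functors. If
$P^\bullet\to X$ is a minimal projective resolution and $X\to I^\bullet$ is a
minimal injective coresolution, then
\[
  \tau_dX=\ker(\nu P^{-d}\to\nu P^{-d+1})\qquad\text{and}\qquad
  \tau_d^-X=\coker(\nu^-I^{d-1}\to\nu^-I^d).
\]
Using non-minimal resolutions adds an injective summand to the kernel and a
projective summand to the cokernel. A $d$-cluster-tilting subcategory $\M$ has
the following properties, which also hold for $d=1$.
\begin{enumerate}
\item[(C1)] The translations preserve $\M$ and induce mutually inverse
  equivalences between $\underline{\M}$ and $\overline{\M}$. In particular,
  $\tau_d$ is a bijection from the non-projective to the non-injective
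  indecomposables of $\M$ (Proposition 1.2 in \cite{Iya11}).
\item[(C2)] Every module $X$ admits an exact sequence $0\to X\to M^0\to\dots\to
  M^{d-1}\to0$ with $M^i\in\M$ which remains exact under $\Hom_A(-,M)$ for all
  $M\in\M$ (Theorem 2.2.3 in \cite{Iya07}).
\item[(C3)] $\M$ is $d\ZZ$-cluster-tilting if and only if
  $\Omega^d\M\subseteq\M$ (Definition-Proposition 2.15 in \cite{IJ17}).
\end{enumerate}

We give a name to the hypotheses of the idempotent reduction lemma, Lemma 1.20
in \cite{JK19}.

\begin{definition}
  Let $\M\subseteq\mmod A$ be $d$-cluster-tilting, let $e\neq0$ be a sum of
  distinct idempotents $e_v$, and put $B=A/AeA$. We call $e$ a \emph{reducing
    idempotent} for $\M$ if $B$ and $DB$ belong to $\M$ and every indecomposable
  $M\in\M$ with $Me\neq0$ is projective-injective.
\end{definition}

The next lemma belongs to the theory of idempotent ideals in \cite{APT92}.

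\begin{lemma}
  \label{lemma:APT}
  Let $e$ be a reducing idempotent and $B=A/AeA$. The terms
  $P^{-1},\dots,P^{-d+1}$ of the minimal projective resolution of the $A$-module
  $B$ lie in $\add eA$. Dually, the terms $I^1,\dots,I^{d-1}$ of the minimal
  injective coresolution of $DB$ lie in $\add D(Ae)$.
\end{lemma}
\begin{proof}
  We have $\Tor_i^A(B,B)\cong D\Ext_A^i(B,DB)=0$ for $0<i<d$. Hence
  \[
    P^{-d}\otimes_AB\to\dots\to P^0\otimes_AB\to B\to0
  \]
  is an exact sequence of projective $B$-modules, and so it splits. The
  differentials of $P^\bullet\otimes_AB$ are radical, whence
  $P^{-i}\otimes_AB=0$ for $0<i<d$.
\end{proof}

\subsection{The higher Auslander algebras of type $\mathbb{A}$}
\label{subsec:auslander}

Let $c,m\geq1$. The algebra $H=A_m^{(c)}$ was introduced in \cite{Iya11}. We use
its description from Section 2.1 in \cite{JK19}, which goes back to
\cite{OT12}. Its vertices form the poset
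\[
  \os_m^c=\{\mu\in\ZZ^c\mid0\leq\mu_1\leq\dots\leq\mu_c\leq m-1\},
\]
and $H$ is the quotient of the incidence category of $\ZZ^c$ by all other
objects. For $\lambda\in\os_m^{c+1}$ the interval module $M(\lambda)$ has the
composition factors $S_\mu$ with
$\lambda_1\leq\mu_1\leq\lambda_2\leq\dots\leq\mu_c\leq\lambda_{c+1}$. Its socle
is at $(\lambda_1,\dots,\lambda_c)$ and its Loewy length is
$\len\lambda:=\lambda_{c+1}-\lambda_1+1$. A non-zero morphism $M(\lambda)\to
M(\lambda')$ can exist only if $\lambda\leq\lambda'$. We have $\gldim H\leq c$,
and the sum of the modules $M(\lambda)$ is the unique basic $c$-cluster-tilting
$H$-module; its endomorphism algebra is $A_m^{(c+1)}$. The projective and the
injective $H$-module at $\mu$ are
\[
  N_\mu:=M(0,\mu)\qquad\text{and}\qquad M(\mu,m-1).
\]
We shall use the following facts. The second is part of Proposition 2.7 in
\cite{JK19}, and the others are immediate from the above.
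\begin{enumerate}
\item[(H1)] A set of vertices which contains the support of $N_\mu$ whenever it
  contains $\mu$ is downward closed in $\os_m^c$.
\item[(H2)] If $N_\mu$ is not injective, that is if $\mu\in\os_{m-1}^c$, then in
  its minimal injective coresolution $0\to N_\mu\to J^0\to\dots\to J^c\to0$ the
  terms $J^0,\dots,J^{c-1}$ are projective and $J^c$ has socle $S_{\mu+\one}$.
  Moreover, $\tau_c^-N_\mu=M(1,\mu+\one)$.
\item[(H3)] If $T$ is the sum of the non-injective $N_\mu$, then
  $\Hom_H(DH,T)=0=\Hom_H(\tau_c^-T,H)$. By (C1), the functor
  $\tau_c^-=\Ext_H^c(DH,-)$ therefore induces an isomorphism
  $\End_H(T)\cong\End_H(\tau_c^-T)$.
\item[(H4)] The labelling of the vertices is determined by the algebra, because
  $N_\mu$ has Loewy length $\mu_c+1$ and socle at $(0,\mu_1,\dots,\mu_{c-1})$.
\end{enumerate}

\begin{theorem}[Theorem 1.19 in \cite{Iya11}]
  \label{thm:Iyama}
  Let $c\geq1$. A connected algebra $C$ with $\gldim C\leq c\leq\domdim C$ which
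  has a $c$-cluster-tilting module is isomorphic to $A_m^{(c)}$ for some $m$.
\end{theorem}

\begin{lemma}
  \label{lemma:recognition}
  Let $c\geq1$, let $\Gamma$ be an algebra with $\gldim\Gamma\leq
  c\leq\domdim\Gamma$, and let $e\Gamma$ be the sum of its indecomposable
  projective-injective modules. Suppose that $(1-e)\Gamma e=0$ and that the
  right ideal $e\Gamma(1-e)$ is projective. Then every block of $\Gamma$ is
  isomorphic to $A_m^{(c)}$ for some $m$.
\end{lemma}
\begin{proof}
  For $c=1$ this is Proposition 1.17 in \cite{Iya11}. Let $c\geq2$. By the higher
  Auslander correspondence (Theorem 1.10 in \cite{Iya11}), $\Gamma=\End_C(M)$
  for a basic $(c-1)$-cluster-tilting module $M=DC\oplus M'$ over $C=e\Gamma e$,
  and $e$ is the projection onto $DC$. The first hypothesis says that
  $\Hom_C(DC,M')=0$. Thus $\Ext_C^i(DC,M')=0$ for $0\leq i\leq c-2$, and every
  injective coresolution $U\to J^\bullet$ of a module $U\in\add M'$ gives an
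  exact sequence
  \begin{equation}
    \label{eq:nuJ}
    0\to\nu^-J^0\to\nu^-J^1\to\dots\to\nu^-J^{c-1}.
  \end{equation}
  Hence $M\cong C\oplus\tau_{c-1}^-M'$ has projective dimension at most $c-1$,
  and (C2) gives $\gldim C\leq c-1$.

  By the second hypothesis, the inclusion $e\Gamma(1-e)\subseteq
  e\Gamma=\Hom_C(M,DC)$ is induced by a morphism $U\to DC$ with $U\in\add M'$.
  This morphism is injective since $C\in\add M$, and $\Hom_C(M',-)$ takes it to
  a bijection. Let $fC$ be the sum of the indecomposable projective-injective
  $C$-modules. Then $(1-f)C\in\add M'$, so $1-f$ annihilates $DC/U$. It also
  annihilates $D(Cf)$, because $(1-f)Cf=\Hom_C(fC,(1-f)C)=0$. Consequently $U$
  has an injective coresolution with $J^0=DC$ and $J^i\in\add D(Cf)$ for all
  $i\geq1$. In \eqref{eq:nuJ} we then have $\nu^-J^0=C$ and $\nu^-J^i\in\add fC$
  for $i\geq1$, so that $\domdim C\geq c-1$.

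  By Theorem \ref{thm:Iyama}, the blocks of $C$ are of the form $A_m^{(c-1)}$.
  Hence those of $\End_C(M)$ are of the form $A_m^{(c)}$.
\end{proof}

\subsection{The higher Nakayama algebras}
\label{subsec:nakayama}

A Kupisch series $\ul$ of type $\mathbb{A}_n$ is a tuple
$(\ell_0,\dots,\ell_{n-1})$ with $\ell_0=1$ and $2\leq\ell_i\leq\ell_{i-1}+1$
for $i>0$. One of type $\widetilde{\mathbb{A}}_{n-1}$ is an $n$-periodic sequence
satisfying these inequalities for all $i\in\ZZ$. It is convenient to replace
$\ul$ by the function
\[
  g(a):=\max\{b\mid b+1-\ell_b\leq a\}.
\]
This identifies the Kupisch series of type $\mathbb{A}_n$ with the
non-decreasing self-maps $g$ of $\{0,\dots,n-1\}$ such that $g(a)>a$ for
$a<n-1$. It identifies those of type $\widetilde{\mathbb{A}}_{n-1}$ with the
non-decreasing self-maps $g$ of $\ZZ$ such that $g(a)>a$ and $g(a+n)=g(a)+n$ for
all $a$.

Let $\os_\ul^c$ be the set of $\lambda\in\ZZ^c$ such that $g(\lambda_1)$ is
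defined and $\lambda_1\leq\dots\leq\lambda_c\leq g(\lambda_1)$. The
\emph{$d$-Nakayama algebra} $\Lambda=A_\ul^{(d)}$ is the quotient of the
incidence category of $\ZZ^d$ by the objects outside $\os_\ul^d$. In type
$\widetilde{\mathbb{A}}_{n-1}$ one then passes to orbits under translation by
$n\one$, and the modules $M(\lambda)$ are obtained by pushing down. For
$\lambda\in\os_\ul^d$ and $\mu\geq\lambda$, the interval
$[\lambda,\mu]\subset\ZZ^d$ is contained in $\os_\ul^d$ if and only if
\begin{equation}
  \label{eq:box}
  \lambda_1\leq\mu_1\leq\lambda_2\leq\dots\leq\lambda_d\leq\mu_d\leq g(\lambda_1).
\end{equation}
These intervals, or their orbits, form a basis of $\Lambda$. We have
$[\lambda,\mu]\in e_\mu\Lambda e_\lambda$ and
$[\mu,\kappa][\lambda,\mu]=[\lambda,\kappa]$, where an interval not contained in
$\os_\ul^d$ is read as zero. The algebra is generated by its idempotents and the
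arrows $[\lambda,\lambda+\eps_i]$. The defining relations say that the two
products of arrows from $\lambda$ to $\lambda+\eps_i+\eps_j$ agree, a missing
arrow being zero.

\begin{theorem}[Jasso--K\"ulshammer]
  \label{thm:JK}
  The modules $M(\lambda)$ with $\lambda\in\os_\ul^{d+1}$ are the
  indecomposables of a $d\ZZ$-cluster-tilting subcategory $\M_\ul$ of $\mmod
  A_\ul^{(d)}$. The module $M(\lambda)$ is projective if and only if
  $\len\lambda=\ell_{\lambda_{d+1}}$. Otherwise
  \[
    \tau_dM(\lambda)\cong M(\lambda-\one)\qquad\text{and}\qquad
    \Omega^dM(\lambda)\cong M(\lambda_{d+1}+1-\ell_{\lambda_{d+1}},\lambda_1-1,\dots,\lambda_d-1).
  \]
  If $\ul$ is constant, then $A_\ul^{(d)}$ is selfinjective.
\end{theorem}

This combines Theorems 2.18, 4.10 and 4.12 and Propositions 2.22, 2.25 and 2.26
in \cite{JK19}. The formulas are stated there in type $\mathbb{A}$. They carry
over to type $\widetilde{\mathbb{A}}$ because they can be computed in a finite
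part of the covering.

\section{The characterisation}
\label{sec:main}

The following theorem is the main result of the article.

\begin{theorem}
  \label{thm:main}
  Let $d\geq2$ and let $A$ be a connected algebra.
  \begin{enumerate}
  \item\label{it:main:nonsi} Suppose that $A$ is not selfinjective. Then $A$ is
    isomorphic to a $d$-Nakayama algebra if and only if $A$ satisfies
    \eqref{eq:S} and $\mmod A$ has a $d\ZZ$-cluster-tilting subcategory. In this
    case there is exactly one such subcategory.
  \item\label{it:main:si} Suppose that $A$ is selfinjective. Then $A$ is
    isomorphic to a $d$-Nakayama algebra if and only if $A$ satisfies
    \eqref{eq:S} and $\mmod A$ has a $d\ZZ$-cluster-tilting subcategory with a
    reducing idempotent.
  \end{enumerate}
\end{theorem}

The two propositions in this section settle necessity and uniqueness. The proof
of sufficiency is completed in Subsection \ref{subsec:proof}.

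\begin{proposition}
  \label{prop:necessity}
  Every $d$-Nakayama algebra satisfies \eqref{eq:S}. If $A_\ul^{(d)}$ is
  selfinjective, then $\M_\ul$ has a reducing idempotent.
\end{proposition}
\begin{proof}
  In type $\widetilde{\mathbb{A}}$ we work in the covering and push down. Let
  $\mu\in\os_\ul^d$ and put $\eps_J=\sum_{i\in J}\eps_i$ for
  $J\subseteq\{1,\dots,d\}$. Consider the Koszul complex $P^\bullet$ with
  \[
    P^{-j}=\bigoplus_{|J|=j}P_{\mu-\eps_J},
  \]
  where $P_\kappa=0$ for $\kappa\notin\os_\ul^d$ and the differential is given
  by the arrows with the usual signs. Evaluate it at a vertex $\lambda$ and put
  $\lambda_{d+1}:=g(\lambda_1)$. By \eqref{eq:box}, the result has one basis
  element for each $J$ such that
  $\lambda_i\leq(\mu-\eps_J)_i\leq\lambda_{i+1}$ for all $i$. These conditions
  concern each $i$ separately, so we obtain a tensor product of $d$ complexes.
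  It is acyclic unless exactly one $J$ qualifies. In that case
  $\mu_i=\lambda_{i+1}+1$ for $i\in J$ and $\mu_i=\lambda_i$ for $i\notin J$. If
  $i\in J$ and $i+1\notin J$ for some $i$, read modulo $d$, then
  $\mu_i>\mu_{i+1}$ or $\mu_d>g(\mu_1)$, which is impossible. Hence either
  $|J|=d$, or $J=\emptyset$ and $\lambda=\mu$.

  It follows that $P^{-d}\to\dots\to P^0\to S_\mu\to0$ is exact, so
  $\tau_dS_\mu$ is a summand of the kernel of $\nu P^{-d}\to\nu P^{-d+1}$. Every
  arrow starting at $\mu-\one$ is a component of this map, so the kernel is
  $S_{\mu-\one}$ or zero. The claim for $\tau_d^-$ follows, since
  $\lambda\mapsto(-\lambda_d,\dots,-\lambda_1)$ shows that the opposite algebra
  is again a $d$-Nakayama algebra.

  If $\ul$ is not constant, then $\ell_{i+1}=\ell_i+1$ for some $i$. With
  $a=i+1-\ell_i$, the projective module $M(a,i,\dots,i)$ is a proper submodule
  of $M(a,i,\dots,i,i+1)$, so $A_\ul^{(d)}$ is not selfinjective. Let $\ul$ be
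  constant with value $\ell$, and let $e$ be the sum of the $e_\mu$ with
  $\mu_d-\mu_1+1=\ell$. Then $M(\lambda)e\neq0$ only if $\len\lambda=\ell$, in
  which case $M(\lambda)$ is projective-injective. The quotient by $e$ is zero
  for $\ell=1$, semisimple for $\ell=2$, and otherwise the $d$-Nakayama algebra
  with constant Kupisch series $\ell-1$. Its indecomposable projective modules,
  which are also its indecomposable injective modules, are the $M(\lambda)$ with
  $\len\lambda=\ell-1$. Thus $e$ is reducing.
\end{proof}

In type $\mathbb{A}$ the next proof is that of Theorem 1.6 in \cite{Iya11}. In
type $\widetilde{\mathbb{A}}$ one must also account for the $\tau_d$-periodic
modules.

\begin{proposition}
  \label{prop:uniqueness}
  If $A_\ul^{(d)}$ is not selfinjective, then $\M_\ul$ is the only
  $d\ZZ$-cluster-tilting subcategory of its module category.
\end{proposition}
\begin{proof}
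  Let $\M$ be such a subcategory. It suffices to show that $\M_\ul\subseteq\M$.
  By (C1), $\M$ contains every $M(\lambda)$ whose $\tau_d$-orbit contains a
  projective module. This settles type $\mathbb{A}$. In type
  $\widetilde{\mathbb{A}}$ it covers all $\lambda$ with $\len\lambda\geq
  h:=\min\ul$. Since $\ul$ is not constant, it also takes the value $h+1$.

  To a tuple $\lambda$ with $\len\lambda\leq h$ we attach the vector
  $\gamma=(\gamma_0,\dots,\gamma_d)$ given by
  \[
    \gamma_0=h-1-\len\lambda\qquad\text{and}\qquad
    \gamma_i=\lambda_{i+1}-\lambda_i\quad(1\leq i\leq d).
  \]
  The vectors which occur are those with sum $h-2$, $\gamma_0\geq-1$ and
  $\gamma_i\geq0$ for $i\geq1$. Call $\gamma$ \emph{good} if all modules with
  this vector lie in $\M$. If $\gamma_0=-1$, then $\gamma$ is good. If
  $\gamma_0\geq0$, these modules form one $\tau_d$-orbit, so it is enough that
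  one of them lies in $\M$.

  Let $\gamma_0\geq0$ and $s\in\{0,1\}$. Choose $\lambda'$ with
  $\ell_{\lambda'_{d+1}}=h+s$ and with vector
  \[
    \gamma'=(\gamma_1-s,\gamma_2,\dots,\gamma_d,\gamma_0+s).
  \]
  By Theorem \ref{thm:JK}, $M(\lambda')$ is not projective and
  $\Omega^dM(\lambda')$ has vector $\gamma$. By (C3), $\gamma$ is good if
  $\gamma'$ is. The case $s=0$ shows that, among non-negative vectors, being
  good is invariant under cyclic rotation. Now take $s=1$. If $\gamma_1=0$, then
  $\gamma'$ is good. If $\gamma_1>0$, then $\gamma'$ is a rotation of
  $(\gamma_0+1,\gamma_1-1,\gamma_2,\dots,\gamma_d)$. Induction on $\gamma_1$
  shows that every vector is good.
\end{proof}

\begin{remark}
  Uniqueness fails for the selfinjective $d$-Nakayama algebras other than $\kk$,
  because the syzygy functor is an autoequivalence of the stable category which
  does not preserve $\underline{\M}_\ul$.
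\end{remark}

\section{The partial automorphism}
\label{sec:partial}

In this section we show that under \eqref{eq:S} the translations are given by
truncating a module and then twisting it along an isomorphism of algebras. It
follows that a cluster-tilting subcategory is closed under many truncations.

\begin{setting}
  \label{set:S}
  Throughout this section $A$ is an algebra satisfying \eqref{eq:S} and $\M$ is
  a $d$-cluster-tilting subcategory of $\mmod A$. We put
  \[
    V_+:=\{v\in V\mid\tau_dS_v\neq0\}\qquad\text{and}\qquad
    V_-:=\{v\in V\mid\tau_d^-S_v\neq0\}.
  \]
\end{setting}

The following proof adapts the way in which Green, Snashall and Solberg
\cite{GSS03} obtain an automorphism of a selfinjective algebra from periodic
simple modules.

\begin{proposition}
  \label{prop:FG}
  There are a bijection $\sigma\colon V_+\to V_-$ and an isomorphism of algebras
  $\phi\colon A_{V_+}\to A_{V_-}$ with $\phi(e_v)=e_{\sigma v}$ which have the
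  following properties. For a module $X$, let $GX$ be $X^{V_+}$ viewed as an
  $A_{V_-}$-module via $\phi^{-1}$, and let $FX$ be $X_{V_-}$ viewed as an
  $A_{V_+}$-module via $\phi$.
  \begin{enumerate}
  \item\label{it:FG:tau} $GX$ is the direct sum of $\tau_dX$ and an injective
    module, and $FX$ is the direct sum of $\tau_d^-X$ and a projective module.
    In particular, $F$ and $G$ preserve $\M$.
  \item\label{it:FG:support} Let $M\in\M$ be indecomposable. If $M$ is not
    projective, then it is supported on $V_+$ and $GM\cong\tau_dM$. If $M$ is
    not injective, then it is supported on $V_-$ and $FM\cong\tau_d^-M$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $\mathbf{P}_\bullet\to A$ be the minimal projective bimodule resolution,
  let $(-)^\vee=\Hom_{A^e}(-,A^e)$, and put
  $W=\coker(\mathbf{P}_{d-1}^\vee\to\mathbf{P}_d^\vee)$. For every module $X$,
  the complex $X\otimes_A\mathbf{P}_\bullet$ is a projective resolution and
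  $\Hom_A(\mathbf{P}_\bullet,X)$ is an injective coresolution of $X$. Both are
  minimal if $X$ is simple. There are natural isomorphisms
  \begin{equation}
    \label{eq:bimodule}
    \nu(X\otimes_A\mathbf{P}_j)\cong\Hom_A(\mathbf{P}_j^\vee,X)\qquad\text{and}\qquad
    \nu^-\Hom_A(\mathbf{P}_j,X)\cong X\otimes_A\mathbf{P}_j^\vee.
  \end{equation}
  Hence the functors $G:=\Hom_A(W,-)$ and $F:=-\otimes_AW$ satisfy
  \eqref{it:FG:tau}, with no additional summands when $X$ is simple. We show
  that they have the stated form.

  Let $\fr$ be the radical of $A$. By \eqref{eq:S}, the right module $W/\fr
  W\cong\bigoplus_v\tau_d^-S_v$ and the left module
  $W/W\fr\cong\bigoplus_vD\tau_dS_v$ are semisimple. Therefore $\fr W=W\fr$, and
  the bimodule $\overline{W}=W/\fr W$ satisfies $\dim e_v\overline{W}\leq1$ and
  $\dim\overline{W}e_v\leq1$ for all $v$. Thus there are a bijection
  $\sigma\colon V_+\to V_-$ and elements $\omega_v\in e_{\sigma v}We_v$ whose
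  classes form a basis of $\overline{W}$. Put $\omega=\sum_v\omega_v$.
  Nakayama's lemma gives $W=A\omega=\omega A$. Consequently the right
  annihilator $\fa_+$ and the left annihilator $\fa_-$ of $\omega$ are two-sided
  ideals, and the rule $\omega a=\phi(a)\omega$ defines an isomorphism
  $\phi\colon A/\fa_+\to A/\fa_-$. Up to twisting along $\phi$, we have
  $GX=\{x\in X\mid x\fa_+=0\}$ and $FX=X/X\fa_-$.

  The modules $A/\fa_-=GFA$ and $D(A/\fa_-)=G(DA)$ lie in $\M$. Since $d\geq2$,
  we obtain
  \[
    \fa_-/\fa_-^2\cong\Tor_1^A(A/\fa_-,A/\fa_-)\cong D\Ext_A^1(A/\fa_-,D(A/\fa_-))=0.
  \]
  As $e_v\in\fa_-$ if and only if $v\notin V_-$, this shows that
  $A/\fa_-=A_{V_-}$. Dually, $A/\fa_+=A_{V_+}$.

  Finally, a non-projective indecomposable $M\in\M$ is isomorphic to
  $\tau_d^-\tau_dM$, which is a summand of $FGM=M^{V_+}$. Hence $M=M^{V_+}$.
  Then $GM$ is indecomposable and so equals $\tau_dM$. The other half of
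  \eqref{it:FG:support} is dual.
\end{proof}

\begin{definition}
  A subset $Y\subseteq V$ is \emph{compatible} if $M^Y$ and $M_Y$ lie in $\M$
  for all $M\in\M$. We then put $\M_Y:=\M\cap\mmod A_Y$.
\end{definition}

\begin{lemma}
  \label{lemma:compatible}
  The sets $V_+$ and $V_-$ are compatible. If $Y$ and $Y'$ are compatible, then
  so are $Y\cap Y'$ and $\sigma(Y\cap V_+)$, and the following statements hold.
  \begin{enumerate}
  \item\label{it:comp:CT} $\M_Y$ is a $d$-cluster-tilting subcategory of $\mmod
    A_Y$.
  \item\label{it:comp:union} For $M\in\M$, the kernel of $M\to M_{Y\cup Y'}$ is
    the intersection of the kernels of $M\to M_Y$ and $M\to M_{Y'}$. Dually,
    $M^{Y\cup Y'}=M^Y+M^{Y'}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $M\in\M$ be indecomposable. Then $M_{V_-}=GFM\in\M$. If $M$ is not
  injective, then $M^{V_-}=M$. If $M$ is injective, then $M^{V_-}$ is a summand
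  of $DA_{V_-}=G(DA)\in\M$. Thus $V_-$ is compatible, and dually so is $V_+$.
  The claim about $Y\cap Y'$ is clear. For $Z=\sigma(Y\cap V_+)$ we have
  $M^Z=G((F(M^{V_-}))^Y)$ and $M_Z=G((FM)_Y)$, so $Z$ is compatible.

  \eqref{it:comp:CT} The projective and the injective $A_Y$-modules lie in $\M$.
  Dimension shifting along resolutions over $A_Y$ therefore gives
  \[
    \Ext_A^i(X,M)\cong\Ext_{A_Y}^i(X,M^Y)\qquad\text{and}\qquad
    \Ext_A^i(M,X)\cong\Ext_{A_Y}^i(M_Y,X)
  \]
  for $X\in\mmod A_Y$, $M\in\M$ and $0<i<d$. This proves both orthogonality
  conditions. A right $\M$-approximation $M\to X$ induces a right
  $\M_Y$-approximation $M_Y\to X$, and dually.

  \eqref{it:comp:union} Write $A_Y=A/\fa$ and $A_{Y'}=A/\fb$. Since
  $\Tor_1^A(M_Y,A/\fb)\cong D\Ext_A^1(M_Y,DA_{Y'})=0$, we have $M\fa\cap
  M\fb=M\fa\fb$. Taking $M=A$ and using symmetry, we get
  $\fa\fb=\fa\cap\fb=\fb\fa$. This ideal is therefore idempotent, and
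  $A/\fa\fb=A_{Y\cup Y'}$. The first claim follows, and the second is dual.
\end{proof}

\section{The layers}
\label{sec:layers}

In a $d$-Nakayama algebra, the vertices with a fixed first coordinate span a
factor algebra of the form $A_m^{(d-1)}$. In this section we describe these
factor algebras intrinsically and find them in every algebra which satisfies the
conditions of Theorem \ref{thm:main}.

\subsection{The definition and its first consequences}

In this subsection and the next, $\M$ is a $d$-cluster-tilting subcategory of
$\mmod A$ for an arbitrary algebra $A$.

\begin{definition}
  A \emph{layer of size $m$} of $(A,\M)$ is a factor algebra $\Sigma\cong
  A_m^{(d-1)}$ of $A$ such that every projective $\Sigma$-module lies in $\M$
  and every projective-injective $\Sigma$-module is injective over $A$.
\end{definition}

By (H4), the vertices of a layer $\Sigma$ are canonically labelled by
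$\os_m^{d-1}$. We keep the notation $N_\mu$ for its projective modules. By (H2),
the terms $J^0,\dots,J^{d-2}$ of the minimal injective coresolution of a
projective $\Sigma$-module $N$ are injective over $A$. Hence
$\Omega_A^{-(d-1)}N=J^{d-1}$, and for every $A$-module $X$ there are natural
isomorphisms
\begin{equation}
  \label{eq:layerExt}
  \Ext_A^j(X,N)\cong\Ext_\Sigma^j(X\otimes_A\Sigma,N)\qquad(0\leq j\leq d-1).
\end{equation}

\begin{lemma}
  \label{lemma:layers}
  Let $\Sigma$ be a layer.
  \begin{enumerate}
  \item\label{it:layers:proj} For every $M\in\M$ the $\Sigma$-module
    $M\otimes_A\Sigma$ is projective.
  \item\label{it:layers:disjoint} A layer $\Sigma'$ which shares a vertex with
    $\Sigma$ is equal to $\Sigma$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \eqref{it:layers:proj} By \eqref{eq:layerExt},
  $\Ext_\Sigma^j(M\otimes_A\Sigma,\Sigma)=0$ for $0<j<d$. The claim follows
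  because $\gldim\Sigma\leq d-1$.

  \eqref{it:layers:disjoint} Let $N$ and $N'$ be the projective modules of
  $\Sigma$ and $\Sigma'$ at a common vertex. By \eqref{it:layers:proj} each is a
  quotient of the other, so $N\cong N'$. By (H1), the common vertices form a
  downward closed subset of the vertex set $\os_m^{d-1}$ of $\Sigma$. In
  particular $\zero$ is a common vertex. If $j\one$ is a common vertex and
  $j<m-1$, then $\Omega_A^{-(d-1)}N_{j\one}$ is a module over both layers, and
  by (H2) its socle is at $(j+1)\one$. Hence $(m-1)\one$ is a common vertex, and
  therefore so is every vertex of $\Sigma$. By symmetry, $\Sigma$ and $\Sigma'$
  are isomorphic $A$-modules. Thus they have the same annihilator.
\end{proof}

\subsection{The layers attached to a reducing idempotent}

\begin{proposition}
  \label{prop:reduction}
  Let $e$ be a reducing idempotent for $\M$ and $B=A/AeA$. Suppose that
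  \begin{enumerate}
  \item[(a)] $\Omega_A^dB$ lies in $\M$, and
  \item[(b)] the largest $B$-submodule of $eA$ is a projective $B$-module.
  \end{enumerate}
  Let $Q\in\M$ be indecomposable with $Qe\neq0$. Then the socle of $Q$ is at a
  vertex of a layer whose projective-injective modules lie in $\add eA$.
\end{proposition}
\begin{proof}
  Put $\fa=AeA$ and $\Gamma=A/\{x\in A\mid\fa x=0\}$. Then $e\Gamma=eA$, and this
  module is projective-injective over $A$, hence also over $\Gamma$. Comparing
  orthogonal complements in $A$ shows that $D\Gamma=(DA)\fa$. The indecomposable
  injective $\Gamma$-modules are therefore the modules $Q\fa$, with $Q$ as in
  the statement. In particular, the socle of $Q$ is a $\Gamma$-module. We show
  that every block of $\Gamma$ is a layer of the required kind.

  \emph{Step 1: $\domdim\Gamma\geq d-1$.} Either $Q\fa=Q$ lies in $\add eA$, or
  $Q\fa$ is the syzygy of the projective $B$-module $Q/Q\fa$. By Lemma
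  \ref{lemma:APT}, the first $d-1$ terms of the minimal projective resolution of
  $D\Gamma$ over $A$ lie in $\add eA$. They are then also the first $d-1$ terms
  of its minimal projective resolution over $\Gamma$. The claim follows from the
  left-right symmetry of the dominant dimension \cite{Mul68}. We also see that
  $\add e\Gamma$ contains all projective-injective $\Gamma$-modules and that
  $\Omega_\Gamma^{d-1}D\Gamma=\Omega_A^dB$.

  \emph{Step 2: $\gldim\Gamma\leq d-1$.} Let $X$ be a quotient of an injective
  $\Gamma$-module, so that $X=X\fa$. Take a sequence $0\to X\to M^0\to\dots\to
  M^{d-1}\to0$ as in (C2). After splitting off the projective summands of
  $M^{d-1}$, we have $M^{d-1}\fa=0$. The sequence remains exact under
  $\Hom_A(-,DB)$, hence under $-\otimes_AB$. Therefore
  \[
    0\to X\to M^0\fa\to\dots\to M^{d-2}\fa\to0
  \]
  is exact. Each $M^i\fa$ is an injective $\Gamma$-module. Thus every cosyzygy
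  over $\Gamma$ has injective dimension at most $d-2$.

  \emph{Step 3: the blocks of $\Gamma$ are layers.} Let $N$ be an indecomposable
  summand of $(1-e)\Gamma$. It is not injective. By Steps 1 and 2, its minimal
  injective coresolution $0\to N\to J^0\to\dots\to J^{d-1}\to0$ is a minimal
  projective resolution of $J^{d-1}$. Hence $N\in\add\Omega_\Gamma^{d-1}D\Gamma$,
  and (a) gives $N\in\M$. Since $e$ is reducing and $N$ is not injective,
  $Ne=0$. This shows that $\Gamma\in\M$ and $(1-e)\Gamma e=0$.

  The largest $B$-submodule of $eA$ is now $e\Gamma(1-e)$. By (b) it is
  projective over $\Gamma/\Gamma e\Gamma$. As $\Gamma/\Gamma
  e\Gamma\cong(1-e)\Gamma$, it is also projective over $\Gamma$. Lemma
  \ref{lemma:recognition} with $c=d-1$ completes the proof.
\end{proof}

\subsection{The existence of layers}

\begin{setting}
  \label{set:main}
  From here to the end of Section \ref{sec:reconstruction}, $A$ is a connected
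  algebra satisfying \eqref{eq:S} and $\M$ is a $d\ZZ$-cluster-tilting
  subcategory of $\mmod A$. If $A$ is selfinjective, we also assume that $\M$ has
  a reducing idempotent. We use the notation of Section \ref{sec:partial}.
\end{setting}

\begin{proposition}
  \label{prop:existence}
  If $I_w$ is not supported on $V_-$, then $w$ is a vertex of a layer.
\end{proposition}
\begin{proof}
  Define $V_0=V$ and $V_{q+1}=\sigma(V_q\cap V_+)$, so that $V_q$ is the domain
  of $\sigma^{-q}$. These sets are compatible by Lemma \ref{lemma:compatible}. On
  modules supported on $V_q$, the functor $F^q$ is the twist along an
  isomorphism $A_{\sigma^{-q}V_q}\cong A_{V_q}$. Such a module $X$ is supported
  on $V_{q+1}$ if and only if $F^qX$ is supported on $V_-$.

  \emph{Step 1: the choice of an idempotent.} Since $\sigma$ is injective, no
  vertex outside $V_-$ admits arbitrarily many iterates. Hence there is a
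  largest $q\geq0$ such that $\sigma^q$ is defined on the support of $I_w$. Put
  \[
    A'=A_{V_q},\qquad\M'=\M_{V_q},\qquad
    e=\sum_{v\in V_q\setminus(V_+\cup V_{q+1})}e_v,\qquad B=A'/A'eA'.
  \]
  By Lemma \ref{lemma:compatible}\eqref{it:comp:CT}, $\M'$ is $d$-cluster-tilting
  in $\mmod A'$. The module $Q_0=G^qI_w\in\M'$ has simple socle at $\sigma^qw$
  and is supported neither on $V_+$ nor on $V_{q+1}$. Any two non-zero
  submodules of $Q_0$ intersect, so $Q_0e\neq0$ by Lemma
  \ref{lemma:compatible}\eqref{it:comp:union}.

  \emph{Step 2: $e$ is reducing for $\M'$.} Let $Q\in\M'$ be indecomposable with
  $Qe\neq0$. By Proposition \ref{prop:FG}\eqref{it:FG:support},
  \begin{equation}
    \label{eq:Q}
    \text{$Q$ is a projective $A$-module and $F^qQ$ is an injective $A$-module.}
  \end{equation}
  In particular $Q$ is projective-injective over $A'$. The module
  $Q_{V_{q+1}}\in\M$ is a proper quotient of $Q$. It is thus zero or
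  indecomposable and non-projective, and so it is supported on $V_+$. Likewise
  $F^q(Q^{V_+})\in\M$ is a proper submodule of $F^qQ$ and so is supported on
  $V_-$. This means that $Q^{V_+}\subseteq Q^{V_{q+1}}$. By Lemma
  \ref{lemma:compatible}\eqref{it:comp:union}, the largest quotient and the
  largest submodule of $Q$ which are $B$-modules are therefore $Q_{V_+}$ and
  $Q^{V_{q+1}}$. Both lie in $\M'$. It follows that $B$ and $DB$ lie in $\M'$.

  \emph{Step 3: conditions \textup{(a)} and \textup{(b)} of Proposition
    \ref{prop:reduction} hold.} An indecomposable projective $B$-module which is
  not projective over $A'$ has the form $Q_{V_+}$, with $Q$ as in Step 2. By
  Lemma \ref{lemma:APT} and \eqref{eq:Q}, the first $d$ terms of its minimal
  projective resolution over $A'$ are projective over $A$. Thus
  $\Omega_{A'}^dQ_{V_+}=\Omega_A^dQ_{V_+}$, which lies in $\M'$ by (C3). This
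  proves (a).

  For (b) we show that $N=Q^{V_{q+1}}$ is projective even over $A$. Suppose that
  it is not. As $N$ has simple socle and lies in $\M$, it is then supported on
  $V_+$. Hence $N=Q^{V_+}$ and $\tau_dN\cong GN=GQ$. Since $Q$ is projective,
  $GQ$ is injective. This contradicts (C1).

  Proposition \ref{prop:reduction} now gives a layer of $(A',\M')$ with the
  vertex $\sigma^qw$, whose projective-injective modules lie in $\add eA'$. Its
  twist under $F^q$ is a factor algebra of $A$ with the vertex $w$. It lies in
  $\M$, and by \eqref{eq:Q} its projective-injective modules are injective over
  $A$. It is therefore a layer of $(A,\M)$.
\end{proof}

\begin{proposition}
  \label{prop:existence:si}
  If $A$ is selfinjective, then $(A,\M)$ has a layer.
\end{proposition}
\begin{proof}
  We may assume that $A\neq\kk$. Then $V_+=V_-=V$, and $F$ and $G$ are mutually
  inverse autoequivalences of $\mmod A$ which preserve $\M$. Let $e$ be a
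  reducing idempotent and write $B=A/AeA=A_Y$. The set $Y$ is compatible, and
  the non-projective indecomposables of $\M$ are supported on it. The same two
  statements hold for $\bigcap_j\sigma^jY$, so we may assume that $\sigma Y=Y$.

  Condition (a) of Proposition \ref{prop:reduction} holds by (C3). For (b), let
  $v\notin Y$ and suppose that $N=P_v^Y$ is non-zero. It is an indecomposable
  injective $B$-module which is not injective over $A$. Let $I^\bullet$ be its
  minimal injective coresolution over $A$. The $B$-module $FN\cong\tau_d^-N$ is
  the cokernel of $\nu^-I^{d-1}\to\nu^-I^d$, and $\nu^-I^{d-1}\in\add eA$ by
  Lemma \ref{lemma:APT}. Hence $FN\cong\nu^-I^d\otimes_AB$ is projective over
  $B$, and so is $N$. Proposition \ref{prop:reduction} applies.
\end{proof}

\subsection{The arrangement of the layers}

\begin{lemma}
  \label{lemma:truncation}
  Let $\Sigma$ be a layer and let $Y$ be a compatible set containing a vertex of
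  $\Sigma$. Then the vertices of $\Sigma$ in $Y$ form the set $\os_r^{d-1}$ for
  some $r\geq1$. The algebra $\Sigma_Y$ is a layer of $(A_Y,\M_Y)$, and its
  indecomposable projective modules are the $N_\mu$ with $\mu\in\os_r^{d-1}$.
\end{lemma}
\begin{proof}
  By Lemma \ref{lemma:layers}\eqref{it:layers:proj}, every $\Sigma$-module in
  $\M$ is projective over $\Sigma$. Thus $(N_\mu)_Y=N_\mu$ for $\mu\in Y$, and by
  (H1) the vertices of $\Sigma$ in $Y$ form a downward closed set. Let $r-1$ be
  the largest last coordinate which occurs in this set, so that
  $(0,\dots,0,r-1)\in Y$. We must show that $(r-1)\one\in Y$. For $d=2$ there is
  nothing to prove.

  Let $d\geq3$ and suppose that $w=(0,\mu_1,\dots,\mu_{d-2})\in Y$. The module
  $I_w$ is a projective-injective $\Sigma$-module. Hence $I_w^Y\in\M$ is a
  projective $\Sigma$-module with socle $S_w$, so its top is at
  $(\mu_1,\dots,\mu_{d-2},y)$ for some $y$. It follows that
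  $(\mu_1,\dots,\mu_{d-2},\mu_{d-2})\in Y$. Applying this implication $d-2$
  times, starting from $(0,\dots,0,r-1)$, gives $(r-1)\one\in Y$.

  Thus $\Sigma_Y\cong A_r^{(d-1)}$. If $S_w$ is the socle of one of its
  indecomposable projective-injective modules, then $I_w$ is a $\Sigma$-module.
  The module in question is therefore $I_w^Y$, which is injective over $A_Y$.
\end{proof}

\begin{lemma}
  \label{lemma:predecessor}
  Let $\Sigma$ be a layer of size $m$. If $\Sigma$ has no vertex in $V_+$, then
  it is a projective $A$-module. Otherwise there is a unique layer $\Sigma'$,
  the \emph{predecessor} of $\Sigma$, such that $\phi$ induces an isomorphism
  $\Sigma_{V_+}\cong\Sigma'_{V_-}$. If $\Sigma'$ has size $m'$ and projective
  modules $N'_\mu$, then $m\geq m'-1$,
  \[
    N_\mu\cong FN'_\mu\cong\tau_d^-N'_\mu\qquad\text{for }\mu\in\os_{m'-1}^{d-1},
  \]
  and all other $N_\mu$ are projective $A$-modules.
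\end{lemma}
\begin{proof}
  The first claim follows from Proposition \ref{prop:FG}\eqref{it:FG:support}.
  Otherwise, by Lemma \ref{lemma:truncation}, $\phi$ carries $\Sigma_{V_+}$ to a
  layer $\Theta$ of $(A_{V_-},\M_{V_-})$. If $I_w$ is supported on $V_-$ for
  every vertex $w$ of $\Theta$, then $\Theta$ is a layer of $(A,\M)$ and we put
  $\Sigma'=\Theta$. If not, Proposition \ref{prop:existence} gives a layer
  $\Sigma'$ of $(A,\M)$ which shares a vertex with $\Theta$. Then
  $\Sigma'_{V_-}=\Theta$ by Lemma \ref{lemma:truncation} and Lemma
  \ref{lemma:layers}\eqref{it:layers:disjoint}, the latter applied to
  $(A_{V_-},\M_{V_-})$. Uniqueness also follows from Lemma
  \ref{lemma:layers}\eqref{it:layers:disjoint}.

  By (H4), the isomorphism $\Sigma_{V_+}\cong\Sigma'_{V_-}$ preserves the labels
  of the vertices. By Proposition \ref{prop:FG}\eqref{it:FG:support} and (C1),
  $F$ and $G$ match the non-injective modules $N'_\mu$ with those $N_\mu$ which
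  are not projective over $A$. The remaining claims follow.
\end{proof}

\begin{proposition}
  \label{prop:arrangement}
  Every vertex of $A$ lies in exactly one layer. There are a Kupisch series of
  type $\mathbb{A}_n$ or $\widetilde{\mathbb{A}}_{n-1}$, with associated function
  $g$, and a numbering $\Sigma_0,\dots,\Sigma_{n-1}$ of the layers such that
  $\Sigma_a$ has size $g(a)-a+1$ and $\Sigma_a$ is the predecessor of
  $\Sigma_{a+1}$. In type $\mathbb{A}_n$ the layer $\Sigma_0$ has no predecessor,
  and in type $\widetilde{\mathbb{A}}_{n-1}$ the indices are read modulo $n$.
\end{proposition}
\begin{proof}
  Let $v$ be the vertex $\mu$ of a layer $\Sigma$. If $N_\mu$ is not projective
  over $A$, then it is the cokernel of $\nu^-I^{d-1}\to\nu^-I^d$, where
  $I^\bullet$ is the minimal injective coresolution of the $A$-module $N'_\mu$.
  The socle of $I^{d-1}$ is that of $\Omega_A^{-(d-1)}N'_\mu$, so the top of
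  $\Omega_AN_\mu$ is a module over the predecessor of $\Sigma$. The radical of
  $P_v$ is an extension of the radical of $N_\mu$ by $\Omega_AN_\mu$. Hence
  \begin{equation}
    \label{eq:arrows}
    \text{if $\Ext_A^1(S_v,S_u)\neq0$, then $u$ is a vertex of $\Sigma$ or of its predecessor.}
  \end{equation}

  Let $Z$ be the set of vertices which lie in a layer and let $Z'=V\setminus Z$.
  By \eqref{eq:arrows}, $P_v$ is supported on $Z$ for all $v\in Z$. Equivalently,
  $I_w$ is supported on $Z'$ for all $w\in Z'$. Let $w\in Z'$. By Proposition
  \ref{prop:existence}, $I_w$ is supported on $V_-$, and $\sigma^{-1}w\in Z'$ by
  Lemma \ref{lemma:predecessor}. Thus $\sigma^{-1}$ permutes $Z'$. The module
  $FI_w$ is projective, has the same length as $I_w$, and embeds into
  $I_{\sigma^{-1}w}$. Summing lengths over $Z'$ shows that all these embeddings
  are isomorphisms. Hence $\bigoplus_{w\in Z'}I_w$ is projective. Being supported
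  on $Z'$, it is isomorphic to $\bigoplus_{w\in Z'}P_w$.

  Consequently $A=A_Z\times A_{Z'}$ and $A_{Z'}$ is selfinjective. In view of
  Proposition \ref{prop:existence:si}, the set $Z$ cannot be empty. Since $A$ is
  connected, $Z=V$. Distinct layers are disjoint by Lemma
  \ref{lemma:layers}\eqref{it:layers:disjoint}.

  The map $\sigma$ takes the vertex $\zero$ of a layer to the vertex $\zero$ of
  its predecessor, so distinct layers have distinct predecessors. As $Z=V$, a
  layer is a predecessor if and only if it has a vertex in $V_-$. This happens
  if and only if its size is at least $2$, because that is when the simple
  module $N_\zero\in\M$ is not injective. By \eqref{eq:arrows} and connectedness,
  the layers form a single chain or a single cycle. Let $m_a$ be the size of
  $\Sigma_a$ and put $g(a)=a+m_a-1$. The inequality $m_{a+1}\geq m_a-1$ says
  that $g$ is non-decreasing. Moreover $g(a)>a$, except at the end of a chain,
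  where $g(n-1)=n-1$. Thus $g$ comes from a Kupisch series.
\end{proof}

\section{The reconstruction of the algebra}
\label{sec:reconstruction}

Let $\ul$ be the Kupisch series of Proposition \ref{prop:arrangement} and put
$\Lambda=A_\ul^{(d)}$. In this section we prove that $A\cong\Lambda$. We first
compare $\Lambda$ with an associated graded algebra of $A$ and then lift the
relations.

\subsection{The associated graded algebra}

For $a\leq b$, let $H_{[a,b]}$ be the copy of $A_{b-a+1}^{(d-1)}$ whose vertices
are the non-decreasing sequences of length $d-1$ in $\{a,\dots,b\}$. For $a>b$
put $H_{[a,b]}=0$. We grade $\Lambda$ by giving $[\lambda,\mu]$ the degree
$\mu_1-\lambda_1$. Deleting the first coordinate in \eqref{eq:box} gives
\[
  R:=\Lambda_0=\prod_{a=0}^{n-1}H_{[a,g(a)]}\qquad\text{and}\qquad
  \Lambda_j=\bigoplus_{a=0}^{n-1}H_{[a+j,g(a)]}.
\]
The summand $H_{[a+j,g(a)]}$ is a common factor algebra of $H_{[a+j,g(a+j)]}$,
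which acts on the left, and of $H_{[a,g(a)]}$, which acts on the right. The
identity $H/\fa\otimes_HH/\fb=H/(\fa+\fb)$ shows that multiplication
$\Lambda_1\otimes_R\Lambda_j\to\Lambda_{j+1}$ is bijective. Thus $\Lambda$ is the
tensor algebra of $\Lambda_1$ over $R$. Note also that the right $R$-module
$D\Lambda_j$ is a sum of interval modules $M(\mu,g(a))$. It therefore lies in the
$(d-1)$-cluster-tilting subcategory of $\mmod R$.

We need a topological observation. For a subset of $\ZZ^c$, its \emph{cubical
  complex} is the union of the unit cubes, of all dimensions, whose vertices lie
in the subset. In type $\widetilde{\mathbb{A}}_{n-1}$ and for $t\geq0$, let $C_t$
be the cubical complex of
\[
  \{\lambda\in\ZZ^d\mid[\lambda,\lambda+t\one]\subseteq\os_\ul^d\},
\]
taken modulo translation by $n\one$. A cube $[\lambda,\lambda+\eps_J]$ is a cell
of $C_t$ if and only if $[\lambda,\lambda+\eps_J+t\one]$ is non-zero in
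$\Lambda$.

\begin{lemma}
  \label{lemma:cubical}
  The following statements hold.
  \begin{enumerate}
  \item\label{it:cubical:H2} $H^2(C_t;\kk)=0$ for all $t\geq0$.
  \item\label{it:cubical:inner} An automorphism of $H_{[a,b]}$ which fixes the
    idempotents $e_\mu$ is inner.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \eqref{it:cubical:H2} By \eqref{eq:box}, $C_t$ consists of the classes of the
  points $y\in\mathbb{R}^d$ such that
  \[
    \lceil y_i\rceil+t\leq y_{i+1}\quad(1\leq i<d)\qquad\text{and}\qquad
    y_d+t\leq g(\lfloor y_1\rfloor).
  \]
  Every non-empty fibre of $y_1\colon C_t\to\mathbb{R}/n\ZZ$ is contractible:
  lower $y_2$ linearly to $\lceil y_1\rceil+t$, then $y_3$ to $\lceil
  y_1\rceil+2t$, and so on. Hence the subcomplex $C'$ on which $y_1$ is an
  integer has cohomology only in degree $0$. Every other cell is the product of
  an edge in the first direction with a cell of a fibre over a half-integer.
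  Hence $H^*(C_t,C';\kk)$ is concentrated in degree $1$. The claim follows from
  the long exact sequence of the pair.

  \eqref{it:cubical:inner} Such an automorphism rescales the arrows. The scalars
  form a $1$-cocycle with values in $\kk^\times$ on the cubical complex of the
  vertex set. This complex is contractible by the same lowering argument, so the
  cocycle is a coboundary.
\end{proof}

The layers partition $V$, so the map $A\to\prod_a\Sigma_a$ is surjective and its
kernel $K$ is nilpotent. We identify $A/K$ with $R$ in such a way that the
idempotents $e_v$ go to the standard idempotents. The vertex $\mu$ of $\Sigma_a$
becomes the vertex $\mu+a\one$ of $H_{[a,g(a)]}$. Put $\gr
A=\bigoplus_jK^j/K^{j+1}$.

\begin{proposition}
  \label{prop:graded}
  There is a surjective homomorphism of graded algebras
  $\theta\colon\Lambda\to\gr A$ which is bijective in degrees $0$ and $1$. If
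  $d\geq3$, then $\theta$ is bijective. Moreover, $\Tor_2^A(R,R)=0$.
\end{proposition}
\begin{proof}
  Let $T$ be the sum of the non-injective indecomposable projective $R$-modules.
  By Lemma \ref{lemma:predecessor} and Proposition \ref{prop:arrangement}, $R$ is
  the direct sum of $FT$ and a projective $A$-module. Take the functorial
  injective coresolution $I^\bullet=\Hom_A(\mathbf{P}_\bullet,T)$. Since
  $\Ext_A^i(DA,T)=0$ for $0<i<d$, \eqref{eq:bimodule} gives an exact sequence
  \[
    \nu^-I^0\to\dots\to\nu^-I^d\to FT\to0.
  \]
  For a left $R$-module $L$ we have
  $\nu^-I^\bullet\otimes_AL\cong\Hom_A(DL,I^\bullet)$. Together with
  \eqref{eq:layerExt} this yields
  \begin{equation}
    \label{eq:Tor}
    \Tor_i^A(R,L)=\Tor_i^A(FT,L)\cong\Ext_R^{d-i}(DL,T)\qquad(0<i<d),
  \end{equation}
  naturally in $L$ and compatibly with the endomorphisms of $T$. It also shows
  that $\Tor_d^A(R,L)$ is a quotient of $\Hom_R(DL,T)$. For $d=2$ we conclude
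  from (H3) that $\Tor_2^A(R,R)=0$. For $d\geq3$ we obtain
  \begin{equation}
    \label{eq:Tor2}
    \Tor_2^A(R,\Lambda_j)\cong\Ext_R^{d-2}(D\Lambda_j,T)=0\qquad(j\geq0),
  \end{equation}
  because both arguments lie in the $(d-1)$-cluster-tilting subcategory of
  $\mmod R$.

  Next we identify the $R$-bimodule $K/K^2=\Tor_1^A(R,R)$. By \eqref{eq:Tor} it
  is $\tau_{d-1}^-T$. By (H2), its part on which $\Sigma_{a+1}$ acts from the left
  is isomorphic to $H_{[a+1,g(a)]}$ as a right $\Sigma_a$-module. The left action
  is thus given by a homomorphism
  \[
    H_{[a+1,g(a+1)]}\to H_{[a+1,g(a)]}.
  \]
  By Lemma \ref{lemma:predecessor} and (H2), the isomorphism can be chosen so
  that this homomorphism sends $e_\mu$ to $e_\mu$ if $\mu$ is a vertex of the
  target, and to zero otherwise. The homomorphism is surjective, because
  $\End(FT)\cong\End(T)\cong\End(\tau_{d-1}^-T)$ by (H3). It is therefore the
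  canonical projection followed by an automorphism which fixes the idempotents.
  This automorphism is inner by Lemma
  \ref{lemma:cubical}\eqref{it:cubical:inner}, so it does not affect the
  isomorphism class of the bimodule. Hence $K/K^2\cong\Lambda_1$. Since
  $\Lambda$ is a tensor algebra, we obtain $\theta$.

  Finally, let $d\geq3$ and suppose that $\theta$ is bijective in degrees at most
  $j$, where $j\geq1$. The left module $A/K^j$ is filtered by
  $\Lambda_0,\dots,\Lambda_{j-1}$, so $\Tor_2^A(R,A/K^j)=0$ by \eqref{eq:Tor2}.
  This group is the kernel of the multiplication $K\otimes_AK^j\to K^{j+1}$,
  which is thus bijective. Applying $-\otimes_AR$ gives
  $\Lambda_1\otimes_R\Lambda_j\cong K^{j+1}/K^{j+2}$. The claim follows by
  induction.
\end{proof}

\subsection{The lifting of the relations}

In type $\widetilde{\mathbb{A}}$ a relation of $\Lambda$ might hold in $A$ only
up to paths which wind around the cycle of layers. We remove such terms by the
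usual argument from deformation theory \cite{Ger64}. The obstruction groups turn
out to be those of Lemma \ref{lemma:cubical}.

\begin{proposition}
  \label{prop:lifting}
  There is a homomorphism of algebras $\pi\colon\Lambda\to A$ with
  $\pi(\Lambda_j)\subseteq K^j$ for all $j$ which induces $\theta$.
\end{proposition}
\begin{proof}
  Put $\delta_1=1$ and $\delta_i=0$ for $i>1$, so that an arrow in direction $i$
  has degree $\delta_i$. For every arrow $[\lambda,\lambda+\eps_i]$ choose a lift
  $x_{\lambda,i}\in e_{\lambda+\eps_i}K^{\delta_i}e_\lambda$ of its image under
  $\theta$, and let $x_i$ be the sum of the lifts in direction $i$. The lifts
  define a homomorphism $\pi$ if and only if the commutators $[x_j,x_i]$ vanish.
  Say that the lifts have \emph{order $t$} if $[x_j,x_i]\in
  K^{\delta_i+\delta_j+t}$ for all $i<j$. Any lifts have order $1$. As $K$ is
  nilpotent, it suffices to pass from order $t\geq1$ to order $t+1$.

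  The class of $[x_j,x_i]e_\lambda$ in degree $\delta_i+\delta_j+t$ of $\gr A$
  lies in the image of
  $e_{\lambda+\eps_i+\eps_j}\Lambda_{\delta_i+\delta_j+t}\,e_\lambda$. This space
  is zero unless $\ul$ has type $\widetilde{\mathbb{A}}_{n-1}$ and $n$ divides
  $t$, which we now assume. It is then spanned by
  $[\lambda,\lambda+\eps_i+\eps_j+t\one]$, and it is zero unless the square
  $[\lambda,\lambda+\eps_i+\eps_j]$ is a cell of $C_t$. We can therefore write
  these classes as
  \[
    z(\lambda;i,j)\,\theta[\lambda,\lambda+\eps_i+\eps_j+t\one]
  \]
  for a cellular $2$-cochain $z$ on $C_t$ with values in $\kk$.

  The cochain $z$ is a cocycle. For $d=2$ there are no $3$-cells. For $d\geq3$,
  consider a $3$-cell $[\lambda,\lambda+\eps_J]$ with $J=\{i,j,l\}$. The Jacobi
  identity for $x_i,x_j,x_l$, multiplied by $e_\lambda$, has the leading term
  \[
    \pm(\partial z)(\lambda;i,j,l)\,\theta[\lambda,\lambda+\eps_J+t\one]=0.
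  \]
  The interval is non-zero in $\Lambda$ and $\theta$ is injective, so
  $(\partial z)(\lambda;i,j,l)=0$.

  By Lemma \ref{lemma:cubical}\eqref{it:cubical:H2}, there is a $1$-cochain $b$
  such that
  \[
    z(\lambda;i,j)=b(\lambda;i)+b(\lambda+\eps_i;j)-b(\lambda;j)-b(\lambda+\eps_j;i)
  \]
  on all squares of $C_t$. For each edge $[\lambda,\lambda+\eps_i]$ of $C_t$,
  subtract from $x_{\lambda,i}$ a lift of
  $b(\lambda;i)\,\theta[\lambda,\lambda+\eps_i+t\one]$ to
  $e_{\lambda+\eps_i}K^{\delta_i+t}e_\lambda$. Products of two corrections have
  higher degree, so the class of $[x_j,x_i]e_\lambda$ changes by a multiple of
  $\theta[\lambda,\lambda+\eps_i+\eps_j+t\one]$. If the square is a cell of
  $C_t$, the coefficient is $-z(\lambda;i,j)$. Otherwise the interval is zero.
  The new lifts thus have order $t+1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{subsec:proof}

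\begin{proof}[Proof of Theorem \ref{thm:main}]
  In view of Theorem \ref{thm:JK} and Propositions \ref{prop:necessity} and
  \ref{prop:uniqueness}, it remains to show that $A\cong\Lambda$ in Setting
  \ref{set:main}. The homomorphism $\pi$ of Proposition \ref{prop:lifting} is
  surjective and maps $\Lambda_+=\bigoplus_{j\geq1}\Lambda_j$ onto $K$. Its
  kernel $\fb$ is contained in $\Lambda_+^2$, because $\theta$ is bijective in
  degrees $0$ and $1$. Since $\Lambda$ is a tensor algebra,
  $\Lambda_+\otimes_\Lambda\Lambda_+\cong\Lambda_+^2$. Hence
  $K\otimes_AK\cong\Lambda_+^2/(\fb\Lambda_++\Lambda_+\fb)$, and
  \[
    \fb/(\fb\Lambda_++\Lambda_+\fb)\cong\ker(K\otimes_AK\to K^2)\cong\Tor_2^A(R,R)=0
  \]
  by Proposition \ref{prop:graded}. As $\Lambda_+$ is nilpotent, $\fb=0$.
\end{proof}

\section{An application and two counterexamples}
\label{sec:complements}

Theorem \ref{thm:Iyama} determines the higher Auslander algebras which have a
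cluster-tilting module in the next dimension. We first answer the corresponding
question for non-selfinjective stable higher Auslander algebras. We then show
that two hypotheses of Theorem \ref{thm:main} cannot be weakened.

\begin{corollary}
  \label{cor:stable}
  Suppose that $\kk$ is algebraically closed. Let $N$ be a basic
  $(d-1)\ZZ$-cluster-tilting module over an algebra $C$, and let $A$ be a
  non-selfinjective block of $\underline{\End}_C(N)$. Then $\mmod A$ has a
  $d\ZZ$-cluster-tilting subcategory if and only if $A$ is a $d$-Nakayama algebra.
\end{corollary}
\begin{proof}
  We verify \eqref{eq:S}. A simple $A$-module $S$ corresponds to a non-projective
  indecomposable summand $L_0$ of $N$. Let $0\to L_d\to\dots\to L_0\to0$ be the
  $(d-1)$-almost split sequence ending in $L_0$. On $\add N$ we have
  $\underline{\Hom}_C(N,-)\cong D\Ext_C^{d-1}(-,\tau_{d-1}N)$, see \cite{Iya07}.
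  The long exact sequence of Definition-Proposition 2.15 in \cite{IJ17} therefore
  shows that
  \[
    \underline{\Hom}_C(N,L_d)\to\dots\to\underline{\Hom}_C(N,L_0)\to S\to0
  \]
  is exact. Thus $D\tau_dS$ is a summand of the cokernel of
  $\underline{\Hom}_C(L_{d-1},N)\to\underline{\Hom}_C(L_d,N)$. This cokernel is
  simple or zero, since $L_d\to L_{d-1}$ is left almost split. The claim for
  $\tau_d^-$ is dual, as $\underline{\End}_C(N)\cong\overline{\End}_C(N)$ by (C1).
\end{proof}

For $d=2$, the corollary applies to the stable Auslander algebra of any
representation-finite algebra.

\begin{example}
  \label{ex:selfinjective}
  The reducing idempotent cannot be omitted from Theorem
  \ref{thm:main}\eqref{it:main:si}. Let $d\geq3$ be odd and let $A$ be the
  classical selfinjective Nakayama algebra with $d$ simple modules and Loewy
  length $d+2$. It has a $d\ZZ$-cluster-tilting subcategory by the classification
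  in \cite{HKV22}. Both $\tau$ and $\Omega^2$ permute the simple modules, hence
  so does $\tau_d=\tau\Omega^{d-1}$. However, $A$ is not a $d$-Nakayama algebra,
  because it has no presentation by quadratic relations.
\end{example}

\begin{example}
  \label{ex:dZ}
  A $d$-cluster-tilting subcategory is not sufficient in Theorem
  \ref{thm:main}\eqref{it:main:nonsi}. Let $d=2$. Start with the circular quiver
  with vertices $j\in\ZZ/10$ and arrows $j\to j+1$. For $i\in\{0,5\}$ add a vertex
  $v_i$ and arrows $i-1\to v_i\to i+1$. Let $A$ be defined by the relations that,
  for each $j\in\ZZ/10$, the sum of the paths of length two from $j-2$ to $j$ is
  zero. As before, $P_v$ is spanned by the paths ending at $v$. The relations show
  that $\tau_2S_j=S_{j-2}$ and $\tau_2S_{v_i}=0$. The map $j\mapsto-j$ induces an
  isomorphism $A\cong A^{\mathrm{op}}$, so $A$ satisfies $(S_2)$.

  The factor algebra $B=A_{\ZZ/10}$ is a selfinjective Nakayama algebra with
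  radical square zero, and $M'=B\oplus S_0\oplus S_2\oplus\dots\oplus S_8$ is a
  $2$-cluster-tilting $B$-module. The six modules $P_{v_i}$, $P_{i+1}$, $P_{i+2}$
  are injective. Let $M$ be their direct sum with $M'$. Then $\Ext_A^1(M,M)=0$,
  since $\mmod B$ is closed under extensions in $\mmod A$.

  Let $X$ be indecomposable with $\Ext_A^1(M,X)=0$. If $X$ is a $B$-module, then
  $X\in\add M'$. Otherwise $X$ contains a non-zero quotient of some $P_{v_i}$,
  which is uniserial of length three. This quotient is isomorphic to the kernel
  of $Q\to Q\otimes_AB$ for one of $Q=P_{v_i},P_{i+1},P_{i+2}$. As
  $\Ext_A^1(B,X)=0$, the inclusion extends to a morphism $Q\to X$. This morphism
  is non-zero on the socle of the injective module $Q$, so $X\cong Q$. Together
  with the dual argument, this shows that $M$ is $2$-cluster-tilting.

  On the other hand, $\Omega^2I_5=S_3$ and $\Omega^{-2}P_0=S_2$, so that
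  $\Ext_A^5(I_5,P_0)\cong\Ext_A^1(S_3,S_2)\neq0$. Thus $A$ is not selfinjective and
  has no $2\ZZ$-cluster-tilting subcategory. In particular, it is not a
  $2$-Nakayama algebra.
\end{example}

\end{document}
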